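# Higher integrability and the exact role of topology in the Neumann problem for functionals of linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Bulíček and Gmeineder proved that the Neumann problem for strictly convex radial $C^2$ integrands of linear growth has a $W^{1,1}$ solution on simply connected domains. They asked whether the topological hypothesis is needed. We prove that there is a solution in $W^{1,p}(\Omega)$, for some $p>1$, whenever the first Betti number $b_1(\Omega)$ vanishes. This holds for every convex radial integrand of linear growth, with $p$ independent of the integrand, and for a class of non-radial integrands. We also answer their question. For strictly convex $f$ with asymptotic slope $1$, the problem is solvable in $W^{1,1}$ for all admissible data if and only if $b_1(\Omega)=0$ or $\int_0^\infty\sqrt{1-f'(t)}\,dt=\infty$.

## 1. Introduction

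Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, and let $N\ge1$. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $b_1(\Omega)=\dim H^1(\Omega;\mathbb R)$. Given $T\in L^\infty(\Omega;\mathbb R^{N\times n})$, we seek to minimise
$$
\mathfrak F[v]=\int_\Omega \big(F(\nabla v)-T\cdot\nabla v\big)\,dx,\qquad v\in W^{1,1}(\Omega;\mathbb R^N).
$$
Here $F$ is convex and of linear growth. We normalise it to be $1$-Lipschitz with $F(0)=0$. A *minimiser* always means a minimiser in $W^{1,1}$. If $F\in C^1$, the minimisers are the weak solutions of
$$
\operatorname{div}DF(\nabla u)=\operatorname{div}T\ \text{ in }\Omega,\qquad (DF(\nabla u)-T)\,\nu_{\partial\Omega}=0\ \text{ on }\partial\Omega .
$$
If $F$ is strictly convex, they are unique up to constants.

### Known results

**Theorem (Beck–Bulíček–Gmeineder [1]).** *Let $\Omega$ be simply connected and $F(z)=f(|z|)$. Suppose that $f\in C^2$ is strictly convex, $f(0)=f'(0)=0$, $f(t)/t\to1$ and $f''(t)\le L/(1+t)$. If $T\in W^{2,\infty}$ and $\|T\|_\infty<1$, then $\mathfrak F$ has a minimiser.*

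The proof develops a method of Beck, Bulíček, Málek and Süli [2]. It gives no gradient estimate beyond $L^1$. The authors of [1] ask whether simple connectedness is necessary.

Other results assume $\mu$-ellipticity, $D^2F(z)\ge c(1+|z|)^{-\mu}$, with $\mu\le3$; the area integrand has $\mu=3$. Temam [14] treated scalar Neumann problems of minimal surface type. For the Dirichlet problem, locally bounded relaxed minimisers lie in $W^{1,1}$ if $\mu\le 3$ (Bildhauer [5], Beck–Schmidt [4]). See [3] for results without boundedness in a smaller range of $\mu$. As noted in [1], such interior estimates adapt to the Neumann problem.

Beyond this range there are recent counterexamples for the Dirichlet problem. Gmeineder [10] constructed, for each $\mu>3$, a non-radial integrand with a relaxed minimiser that jumps. De Filippis [8] constructed non-Lipschitz minimisers for radial integrands. In [10], from September 2026, the theorem above is described as the only $\mu$-independent $W^{1,1}$ result known to the author.

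### New results

We consider two classes of integrands.

**(R)** $F(z)=f(|z|)$, where $f:[0,\infty)\to[0,\infty)$ is convex, $f(0)=0$ and $f(t)/t\to1$ as $t\to\infty$. We write $f'$ for the right derivative. In this case we set $L=1$ and $\lambda=\frac12$, and fix $R>1$ with $f'(R-1)\ge\frac12$.

**(E)** $F\in C^2$, and there are $\lambda,L,R>0$ such that
$$
D^2F(z)[\zeta,\zeta]\le \frac{L|\zeta|^2}{1+|z|}\ \text{ for all }z,\qquad
D^2F(z)[\zeta,\zeta]\ge\frac{\lambda|\zeta^\perp|^2}{|z|}\ \text{ for }|z|\ge R .
$$
Here $\zeta^\perp$ is the component of $\zeta$ orthogonal to $z$.

Class (R) requires neither differentiability nor strict convexity. It contains the integrand of antiplane Hencky plasticity, $f(t)=t^2/2$ for $t\le1$ and $f(t)=t-\frac12$ for $t\ge1$. Class (E) requires neither radial symmetry nor ellipticity in the radial direction. It contains $(1+(Az\cdot z)^{a/2})^{1/a}-1$ for every $a\ge2$ and every symmetric operator $0<A\le I$ on $\mathbb R^{N\times n}$.

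We use the usual coercivity condition: for some $\delta>0$ and $\ell>0$,
$$
F(z)-T(x)\cdot z\ge\delta|z|\qquad\text{for a.e. }x\text{ and all }|z|\ge\ell. \tag{S}
$$
In case (R) this is equivalent to $\|T\|_\infty<1$, and one can take $\delta=(1-\|T\|_\infty)/2$.

**Theorem A (global higher integrability).** *Let $b_1(\Omega)=0$, let $F$ satisfy (R) or (E), and let (S) hold with $\ell\ge R$. Suppose that $\operatorname{div}T\in W^{1,\infty}_{\rm loc}$ and*
$$
\Lambda:=\|d^2\,\nabla\operatorname{div}T\|_{L^\infty(\Omega)}<\infty .
$$
*Then $\mathfrak F$ has a minimiser $u\in W^{1,1+q}(\Omega;\mathbb R^N)$, where*
$$
q=\frac{c\,\delta}{\sqrt{1+\Lambda}}\qquad\text{and}\qquad\int_\Omega|\nabla u|^{1+q}\,dx\le\frac{8\,\ell^{1+q}|\Omega|}{\delta}.
$$
*The constant $c>0$ depends only on $\Omega,N,\lambda,L$. In case (R) it is therefore independent of $f$.*

Theorem A contains the theorem of [1], and its conclusion is new even under the hypotheses of [1].

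**Theorem B (arbitrary topology).** *Let $F$ satisfy (R), and put $\mathcal I(f)=\int_0^\infty\sqrt{1-f'(t)}\,dt$.*

1. *If $\mathcal I(f)=\infty$, then on every bounded Lipschitz domain $\mathfrak F$ has a minimiser whenever $\|T\|_\infty<1$ and $\operatorname{div}T\in W^{1,\infty}_{\rm loc}$.*
2. *If $f$ is strictly convex, $\mathcal I(f)<\infty$ and $b_1(\Omega)\neq0$, then there is $T$ with $\|T\|_\infty<1$ and $\operatorname{div}T\in C^\infty(\overline\Omega)$ for which $\mathfrak F$ has no minimiser. If $\partial\Omega$ is smooth, one can take $T\in C^\infty(\overline\Omega)$.*

Together, Theorems A and B give an exact criterion.

**Corollary.** *Let $f$ in (R) be strictly convex. A minimiser exists for every $T$ with $\|T\|_\infty<1$ and $\operatorname{div}T\in W^{1,\infty}(\Omega)$ if and only if*
$$
b_1(\Omega)=0\qquad\text{or}\qquad\int_0^\infty\sqrt{1-f'(t)}\,dt=\infty .
$$
*If $\partial\Omega$ is smooth, the same criterion holds for the class of all $T\in C^\infty(\overline\Omega)$ with $\|T\|_\infty<1$.*

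For example, $f(t)=(1+t^a)^{1/a}-1$ with $a>2$ satisfies the hypotheses of [1] and has $\mathcal I(f)<\infty$. So the conclusion of [1] fails on *every* smooth bounded domain with $b_1\ne0$.

The last theorem shows the limits of Theorem A.

**Theorem C.** *Let $n=2$ and $N=1$. In each statement $\Omega$ is a disc.*

1. *For the area integrand there is $T\in\bigcap_{r<\infty}W^{2,r}(\Omega)$ with $\|T\|_\infty<1$ and no minimiser.*
2. *There are a smooth strictly convex $F$ satisfying the upper bound in (E), and $T\in W^{2,\infty}(\Omega)$ satisfying (S), with no minimiser.*
3. *For the area integrand and each $p>1$, there is $T$ satisfying the hypotheses of Theorem A whose minimiser is not in $W^{1,p}(\Omega)$.*

Thus the Lipschitz condition on $\operatorname{div}T$ cannot be replaced by $W^{1,r}$ with $r<\infty$, the lower bound in (E) cannot be dropped, and $q$ must depend on the data. We do not determine the optimal $q$.

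### Method and credit

We show that $|\nabla u|^q\nabla u$, suitably truncated, has relative $L^1$-distance $O(q)$ from a gradient, and we use that gradient as a variation. This is modelled on the stability of the Hodge decomposition due to Iwaniec and Sbordone [12], which is not available in $L^1$. We replace it by a second-order estimate and a weighted inequality for the curl.

The idea of estimating the curl of a truncated gradient comes from [1, 2]. The weighted inequality is an analogue for $1$-forms of the inequality of Boas and Straube [6], and we prove it with the homotopy operator of Iwaniec and Lutoborski [11]. The test function in Section 5 is a variant of Bildhauer's [5]. The one-dimensional jump mechanism in Section 6 goes back to Giaquinta, Modica and Souček [9]. A graph with Hölder mean curvature that jumps along a sphere appears in [7]. For Theorem C(1), condition (S) leads us instead to a jump set that does not disconnect the domain.

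## 2. A weighted inequality for the curl

For a vector field $E$, write $\operatorname{curl}E=(\partial_iE_j-\partial_jE_i)_{i<j}$.

**Lemma 1.** *Let $b_1(\Omega)=0$. For all $E\in L^1(\Omega;\mathbb R^n)$ with $\operatorname{curl}E\in L^1_{\rm loc}$,*
$$
\inf_{\varphi\in W^{1,1}(\Omega)}\|E-\nabla\varphi\|_{L^1(\Omega)}\le C(\Omega)\int_\Omega d\,|\operatorname{curl}E|\,dx .
$$

*Proof.* We may assume that the right side is finite.

*Step 1: star-shaped sets.* Let $U\subset\Omega$ be open and star-shaped with respect to a ball, which we take to be $B(0,2r)$. Put $B=B(0,r)$. For $x\in U$, $y\in B$ and $0<t<1$, the point $x_t=y+t(x-y)$ satisfies $d(x_t)\ge(1-t)r$. Hence, for measurable $h\ge0$,
$$
\int_U\int_B h(x_t)\,dy\,dx\le 2^n|U|\int_{U\cap\{d\ge(1-t)r\}}h . \tag{2.1}
$$
To see this, change variables from $x$ to $x_t$ if $t\ge\frac12$, and from $y$ to $x_t$ otherwise.

Define
$$
K_UE(x)=\frac1{|B|}\int_B\int_0^1E(x_t)\cdot(x-y)\,dt\,dy .
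$$
By (2.1), $K_U$ is bounded on $L^1(U)$. For smooth $E$, the identity $E_i(x)=\int_0^1\frac{d}{dt}\big(tE_i(x_t)\big)dt$ gives
$$
(E_i-\partial_iK_UE)(x)=\frac1{|B|}\int_B\int_0^1 t\sum_j(\partial_jE_i-\partial_iE_j)(x_t)\,(x-y)_j\,dt\,dy .
$$
For general $E$, the same formula follows by mollifying on the sets $\alpha U\Subset U$, $\frac12<\alpha<1$, and applying (2.1) there. The set of $t\in(0,1)$ with $(1-t)r\le d(x)$ has length at most $d(x)/r$. So (2.1) yields
$$
\|E-\nabla K_UE\|_{L^1(U)}\le C\int_Ud\,|\operatorname{curl}E|. \tag{2.2}
$$

*Step 2: gluing.* Since $\Omega$ is Lipschitz, $\overline\Omega$ has a finite open cover $(O_j)$ such that each $U_j=O_j\cap\Omega$ is star-shaped with respect to a ball. Let $(\chi_j)$ be a subordinate smooth partition of unity on $\overline\Omega$.

Suppose that the lemma fails. After scaling and subtracting gradients, we obtain fields $E^m$ at $L^1$-distance $1$ from $\nabla W^{1,1}(\Omega)$, with $\|E^m\|_1\le2$ and $\int d\,|\operatorname{curl}E^m|\to0$. By Step 1, the functions $\varphi^m_j=K_{U_j}E^m$ are bounded in $W^{1,1}(U_j)$. Moreover,
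$$
E^m-\nabla\sum_j\chi_j\varphi_j^m=\sum_j\chi_j(E^m-\nabla\varphi^m_j)-\sum_j\varphi_j^m\nabla\chi_j .
$$
The first sum on the right tends to $0$ in $L^1$ by (2.2). The second is bounded in $W^{1,1}(\Omega)$. By Rellich's theorem, a subsequence of the left side converges in $L^1$ to a field $E^\infty$. This field is curl-free and has distance $1$ from $\nabla W^{1,1}(\Omega)$.

Since $b_1(\Omega)=0$, de Rham's theorem gives a distribution $v$ with $\nabla v=E^\infty\in L^1$. On a bounded Lipschitz domain this implies $v\in W^{1,1}(\Omega)$, a contradiction. ∎

For matrix fields we apply Lemma 1 to each row.

## 3. Approximation and a second-order estimate

In this section we assume (R) or (E), condition (S), and $g:=\operatorname{div}T\in W^{1,\infty}_{\rm loc}$. The topology of $\Omega$ is arbitrary.

Put $J(x,z)=F(z)-T(x)\cdot z$. Condition (S) implies $|T|\le1-\delta$. Thus $J(x,\cdot)$ is convex and $2$-Lipschitz, $J(x,0)=0$, and
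$$
J(x,z)\ge\delta|z|-2\ell\,\mathbf 1_{\{|z|<\ell\}} . \tag{3.1}
$$

### Approximation

Write $F=f(|\cdot|)+G$, with $G=0$ in case (R) and $f=0$ in case (E). Let $\kappa_k\ge0$ be an even mollifier supported in $[-1/k,1/k]$. Extend $f$ evenly and set
$$
f_k(t)=(f*\kappa_k)(t)-(f*\kappa_k)(0)+\frac{t^2}{2k},\qquad F_k(z)=f_k(|z|)+G(z).
$$
Then $f_k$ is smooth and even, $1/k\le f_k''\le C_k$, and
$$
0\le f_k'(t)\le1+\tfrac tk\quad(t\ge0),\qquad f'(t-1)\le f_k'(t)\le f'(t+1)+\tfrac tk\quad(t\ge1). \tag{3.2}
$$
Also $\big|F_k(z)-F(z)-|z|^2/(2k)\big|\le2/k$.

Let $u_k$ minimise $\int(F_k(\nabla v)-T\cdot\nabla v)$ among $W^{1,2}$ maps with mean zero. For every $v\in W^{1,2}$,
$$
\mathfrak F[u_k]+\tfrac1{2k}\|\nabla u_k\|_2^2\le\mathfrak F[v]+\tfrac1{2k}\|\nabla v\|_2^2+\tfrac4k|\Omega| .
$$
By the density of $W^{1,2}$ in $W^{1,1}$ and by (3.1),
$$
\varepsilon_k:=\mathfrak F[u_k]-\inf\mathfrak F+\tfrac1k\|\nabla u_k\|_2^2\to0,\qquad\sup_k\|u_k\|_{W^{1,1}}<\infty . \tag{3.3}
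$$
We have $\operatorname{div}DF_k(\nabla u_k)=g$. The Hessian of $F_k$ is bounded and uniformly positive, so the standard difference quotient argument gives $u_k\in W^{2,2}_{\rm loc}$.

### Pointwise identities

Fix $k$ and write
$$
z=\nabla u_k,\qquad\rho=\rho_k=|z|,\qquad\nu=z/\rho,\qquad P=\nu^{\mathsf T}\nu\in\mathbb R^{n\times n}.
$$
The columns of $z$ and $\nu$ are $z_i,\nu_i\in\mathbb R^N$. Since $\nabla z=0$ a.e. on $\{\rho=0\}$, all expressions below are taken to be zero there. Put
$$
W_s=(\partial_sz)^\perp=\partial_sz-\nu\,\partial_s\rho=\rho\,\partial_s\nu,\qquad |W|^2=\sum_s|W_s|^2,
$$
and let $W_{si}$ be the $i$-th column of $W_s$.

The symmetry $\partial_iz_j=\partial_jz_i$ gives
$$
Z_{ij}:=\nu_j\partial_i\rho-\nu_i\partial_j\rho=W_{ji}-W_{ij},\qquad
\sum_{i<j}|Z_{ij}|^2=(I-P)\nabla\rho\cdot\nabla\rho\le2|W|^2 . \tag{3.4}
$$
It also gives
$$
\sum_s\nu_s\cdot W_{si}=\big((I-P)\nabla\rho\big)_i,\qquad z_s\otimes\nabla\rho=\rho\,(\partial_sz-\widetilde W_s), \tag{3.5}
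$$
where $\widetilde W_s$ has $i$-th column $W_{is}$. In particular $|(I-P)\nabla\rho|\le|W|$.

Finally, let $Q=\sum_sD^2F_k(z)[\partial_sz,\partial_sz]=Q_f+Q_G$, where
$$
Q_f=f_k''(\rho)|\nabla\rho|^2+\frac{f_k'(\rho)}{\rho}|W|^2,\qquad Q_G=\sum_sD^2G(z)[\partial_sz,\partial_sz].
$$
In both cases
$$
Q\ge\lambda|W|^2/\rho\qquad\text{on }\{\rho\ge R\}. \tag{3.6}
$$
In case (E) this bound holds already for $Q_G$.

**Lemma 2.** *Let $\omega:[0,\infty)\to[0,\infty)$ be bounded, continuous, piecewise $C^1$ and constant near $0$, with $t\omega'(t)$ bounded. Assume that*

- *in case (R), $t\omega'\ge-\omega/4$;*
- *in case (E), $0\le t\omega'\le(\lambda/L)\,\omega$, and $\omega'=0$ on $(0,R)$.*

*Then, for $0\le\eta\in C_c^\infty(\Omega)$,*
$$
\int\eta^2\Big[\omega Q+(4\rho\omega'+\omega)f_k''\,|\nu\nabla\rho|^2\Big]
\le C\int\omega\rho\Big[\big(1+\tfrac\rho k\big)\big(|\nabla\eta|^2+\eta|\nabla^2\eta|\big)+\eta^2|\nabla g|\Big].
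$$
*Here $\omega,\omega',f_k''$ are evaluated at $\rho$, and $C=C(n,L)$.*

*Proof.* Define vector fields $V_f$, $V_G$ and $V=V_f+V_G$ by
$$
V\cdot p=\sum_sD^2F_k(z)[\partial_sz,z_s\otimes p],\qquad V_G\cdot p=\sum_sD^2G(z)[\partial_sz,z_s\otimes p]\qquad(p\in\mathbb R^n).
$$
By (3.5),
$$
V_f=\rho f_k''\,P\nabla\rho+f_k'\,(I-P)\nabla\rho .
$$
Differentiate the equation in $x_s$, test with $\eta^2\omega(\rho)z_s$, and sum over $s$. The test function is in $W^{1,2}$ because $z\mapsto\omega(|z|)z$ is Lipschitz. We get
$$
\int\eta^2(\omega Q+\omega'\,V\cdot\nabla\rho)=-\int\omega\,V\cdot\nabla(\eta^2)-\int\eta^2\omega\,\nabla g\cdot z . \tag{3.7}
$$

*The left side.* In both cases $t\omega'\ge-\omega/4$. So (3.4) and $|\nu\nabla\rho|\le|\nabla\rho|$ give
$$
\omega Q_f+\omega'V_f\cdot\nabla\rho\ge\tfrac12\omega Q_f+\big(\rho\omega'+\tfrac\omega4\big)f_k''|\nu\nabla\rho|^2 .
$$
In case (E), (3.5) and Young's inequality for the form $D^2G(z)$ give
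$$
V_G\cdot\nabla\rho=\rho\sum_sD^2G[\partial_sz,\partial_sz-\widetilde W_s]\ge-\frac\rho4\sum_sD^2G[\widetilde W_s,\widetilde W_s]\ge-\frac L4|W|^2 .
$$
By the hypothesis on $\omega$ and (3.6), this implies $\omega'V_G\cdot\nabla\rho\ge-\frac14\omega Q_G$. Hence in both cases the left side of (3.7) is at least
$$
\int\eta^2\Big[\tfrac12\omega Q+\big(\rho\omega'+\tfrac\omega4\big)f_k''|\nu\nabla\rho|^2\Big]. \tag{3.8}
$$

*The right side.* There is no uniform upper bound for $f_k''$, so we integrate by parts once more. Let $\Gamma(t)=\int_0^t\tau\omega(\tau)f_k''(\tau)\,d\tau$. Since $t\omega(t)$ is nondecreasing,
$$
0\le\Gamma(t)\le t\,\omega(t)f_k'(t).
$$
The matrix $\Gamma(\rho)P$ is a $C^1$ function of $z$ with derivative $O(|z|)$. It therefore belongs to $W^{1,1}_{\rm loc}$, and
$$
\int\omega\rho f_k''\,P\nabla\rho\cdot\nabla(\eta^2)=-\int\Gamma(\rho)\big[\operatorname{div}P\cdot\nabla(\eta^2)+P\cdot\nabla^2(\eta^2)\big].
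$$
We have $|P|\le1$, $|\operatorname{div}P|\le C|W|/\rho$ and $|(I-P)\nabla\rho|\le|W|$. Therefore
$$
\Big|\int\omega V_f\cdot\nabla(\eta^2)\Big|\le C\int\omega f_k'\Big[\eta|\nabla\eta||W|+\rho\big(|\nabla\eta|^2+\eta|\nabla^2\eta|\big)\Big].
$$
The Cauchy–Schwarz inequality gives $|V_G|\le(L\rho\,Q_G)^{1/2}$. By Young's inequality,
$$
\Big|\int\omega V\cdot\nabla(\eta^2)\Big|\le\frac14\int\eta^2\omega Q+C\int\omega\rho\,(1+f_k')\big(|\nabla\eta|^2+\eta|\nabla^2\eta|\big).
$$
Insert this and (3.8) into (3.7), absorb the first term, and use (3.2). ∎

## 4. Proof of Theorem A

Let $0<q\le\min\{1,\lambda/L\}$, to be fixed below. For $M>\ell$ put
$$
\omega(t)=\Big(\frac{\min\{\max\{t,\ell\},M\}}{\ell}\Big)^q,\qquad\bar\omega=\sup\omega=(M/\ell)^q,\qquad I_k=\int_\Omega\omega(\rho)\rho .
$$
Then $0\le t\omega'\le q\,\omega\,\mathbf 1_{\{t>\ell\}}$, so Lemma 2 applies. Constants in this section depend only on $\Omega,N,\lambda,L$.

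**Step 1: a second-order estimate up to the boundary.** The regularised distance [13, Ch. VI, §2] is a function $\tilde d\in C^\infty(\Omega)$ comparable to $d$, with $|\nabla\tilde d|+d\,|\nabla^2\tilde d|\le C$. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The functions $\eta_j=\tilde d\,\chi(j\tilde d)$ have compact support in $\Omega$ and satisfy
$$
|\nabla\eta_j|^2+\eta_j|\nabla^2\eta_j|\le C,\qquad\eta_j^2|\nabla g|\le C\Lambda .
$$
Lemma 2 and Fatou's lemma give
$$
\int_\Omega d^2\omega Q\le C(1+\Lambda)(I_k+\bar\omega\varepsilon_k). \tag{4.1}
$$

**Step 2: the field $E=\omega(\rho)\nabla u_k$ is close to a gradient.** Its columns satisfy $\partial_iE_j-\partial_jE_i=\rho\,\omega'(\rho)Z_{ij}$. By (3.4) and (3.6),
$$
|\operatorname{curl}E|\le\sqrt2\,q\,\omega|W|\,\mathbf 1_{\{\rho>\ell\}}\le Cq\,(\omega\rho)^{1/2}(\omega Q)^{1/2}.
$$
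Lemma 1, the Cauchy–Schwarz inequality and (4.1) yield
$$
\inf_{\varphi\in W^{1,1}}\|E-\nabla\varphi\|_1\le C_0\,q\sqrt{1+\Lambda}\,(I_k+\bar\omega\varepsilon_k). \tag{4.2}
$$

**Step 3: comparison.** For $\varphi\in W^{1,1}(\Omega;\mathbb R^N)$, the map $v=u_k-\varphi/\bar\omega$ has gradient
$$
\nabla v=\Big(1-\frac{\omega}{\bar\omega}\Big)z+\frac{E-\nabla\varphi}{\bar\omega}.
$$
Since $J(x,\cdot)$ is convex, $2$-Lipschitz and zero at the origin,
$$
\inf\mathfrak F\le\mathfrak F[v]\le\mathfrak F[u_k]-\frac1{\bar\omega}\int\omega\,J(x,z)+\frac2{\bar\omega}\|E-\nabla\varphi\|_1 .
$$
Now use (3.1), the fact that $\omega=1$ on $[0,\ell]$, and (4.2). This gives
$$
\delta I_k\le2\ell|\Omega|+\bar\omega\varepsilon_k+2C_0\,q\sqrt{1+\Lambda}\,(I_k+\bar\omega\varepsilon_k).
$$
Choose $c=\min\{1,\lambda/L,1/(4C_0)\}$ and $q=c\delta/\sqrt{1+\Lambda}$. Since $I_k<\infty$, we may absorb it on the left. For every fixed $M$ we obtain
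$$
\limsup_{k\to\infty}I_k\le4\ell|\Omega|/\delta . \tag{4.3}
$$

**Step 4: passage to the limit.** By (4.3),
$$
\limsup_{k\to\infty}\int_{\{\rho_k>M\}}\rho_k\le(\ell/M)^q\,4\ell|\Omega|/\delta\qquad\text{for all }M>\ell .
$$
So $(\nabla u_k)$ is equi-integrable. By the Dunford–Pettis theorem, a subsequence of $(u_k)$ converges weakly in $W^{1,1}$ to some $u$. As $\mathfrak F$ is convex and continuous, (3.3) shows that $u$ is a minimiser.

The function $\Psi_M(t)=\int_0^t\omega$ is convex and increasing, and $\Psi_M(t)\le t\omega(t)$. Lower semicontinuity and (4.3) give $\int\Psi_M(|\nabla u|)\le4\ell|\Omega|/\delta$. As $M\to\infty$, $\Psi_M(t)$ increases to a limit that is at least $t^{1+q}/(2\ell^q)$. Monotone convergence completes the proof. ∎

## 5. Proof of Theorem B(1)

Let $a=1-f'$. This function is nonincreasing and $\int_0^\infty\sqrt a=\infty$, so $a>0$ everywhere. Let $u_k$ be as in Section 3.

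**Step 1: no concentration.** Fix $\eta\in C_c^\infty(\Omega;[0,1])$. We claim that the functions
$$
h_k=\eta\,(1+|u_k|^2)^{-3/2}\rho_k
$$
are equi-integrable. Suppose not. Since $h_k\le\rho_k$, there are then $m>0$, a subsequence and numbers $M_k\to\infty$ with
$$
\int_{\{\rho_k>M_k\}}h_k\ge m. \tag{5.1}
$$
For $s>0$ define $r_k(s)=\int_{\{\rho_k>s\}}(\rho_k/s)^{3/4}$. Then, using Fubini's theorem,
$$
|\{\rho_k>s\}|\le r_k(s),\qquad\int_0^\infty r_k(s)\,ds=4\int_\Omega\rho_k\le C . \tag{5.2}
$$
Constants in this step are independent of $s$ and $k$.

Fix $s\ge1$. Put $b=a(s+1)\in(0,1]$ and
$$
\gamma(t)=\min\Big\{1,\ \frac4b\Big(f_k'(t)-1+\frac b2\Big)_+\Big\}.
$$
By (3.2), for all large $k$ we have $\gamma=0$ on $[0,s]$ and $\gamma=1$ on $[M_k,\infty)$. Where $\gamma>0$ we have $f_k'\ge\frac12$. Where $\gamma'\ne0$ we have $f_k'\le1$ and $f_k''=b\gamma'/4$.

Apply Lemma 2 with $\omega(t)=t^{-1/4}\gamma(t)$. This is allowed because $4t\omega'+\omega=4t^{3/4}\gamma'\ge0$. We get
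$$
b\int\eta^2\rho^{3/4}\,|\nu\nabla(\gamma(\rho))|^2\le C\int_{\{\rho>s\}}\rho^{3/4}\Big(1+\frac\rho k\Big)\le Cs^{3/4}\big(r_k(s)+\varepsilon_k\big).
$$
The integrand on the left vanishes a.e. outside $\{\rho>s\}$. The Cauchy–Schwarz inequality and (5.2) therefore give
$$
\int\eta\,|\nu\nabla(\gamma(\rho))|\le Cb^{-1/2}\big(r_k(s)+\varepsilon_k\big). \tag{5.3}
$$

Let $\Theta(y)=y/\sqrt{1+|y|^2}$ for $y\in\mathbb R^N$. Then $|\Theta|\le1$ and $D\Theta(y)\ge(1+|y|^2)^{-3/2}I$. Test the equation $\operatorname{div}(f_k'(\rho)\nu)=g$ with $\eta\,\gamma(\rho)\,\Theta(u_k)$. This gives
$$
\int\gamma f_k'\,h_k\le\int\eta\,|\nu\nabla(\gamma(\rho))|+\int\gamma\,\big(f_k'|\nabla\eta|+\eta|g|\big).
$$
By (3.2) and (5.2), the last integral is at most $C(r_k(s)+\varepsilon_k)$. By (5.1), the left side is at least $m/2$ for large $k$. Together with (5.3), this shows
$$
m\sqrt{a(s+1)}\le C\liminf_{k\to\infty}r_k(s)\qquad\text{for every }s\ge1 .
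$$
Fatou's lemma and (5.2) now give $\int_2^\infty\sqrt a<\infty$. This contradiction proves the claim.

**Step 2: the limit lies in $W^{1,1}$.** Along a subsequence, $u_k\to u\in BV(\Omega;\mathbb R^N)$ in $L^1$ and a.e. Let $\nabla u$ denote the density of the absolutely continuous part of $Du$. Take $\Pi\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ equal to the identity on the unit ball, and put $\Pi_H(y)=H\,\Pi(y/H)$.

By Step 1, the gradients of $\Pi_H(u_k)$ are locally equi-integrable. Hence $\Pi_H(u_k)\rightharpoonup\Pi_H(u)$ in $W^{1,1}_{\rm loc}$. By the chain rule in $BV$, the weak gradient of $\Pi_H(u)$ is $D\Pi_H(u)\nabla u$. Letting $H\to\infty$ and using dominated convergence, we find $u\in W^{1,1}(\Omega;\mathbb R^N)$.

**Step 3: minimality.** Let $K\subset\Omega$ be a compact set on which $u$ is bounded and $u_k\to u$ uniformly. For large $H$ and $k$ we have $\nabla u_k=\nabla(\Pi_H(u_k))$ a.e. on $K$. So $\nabla u_k\rightharpoonup\nabla u$ in $L^1(K)$. Since $J+2\ell$ is nonnegative and convex in $z$,
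$$
\int_K\big(J(x,\nabla u)+2\ell\big)\le\lim_k\mathfrak F[u_k]+2\ell|\Omega|=\inf\mathfrak F+2\ell|\Omega| .
$$
By Egorov's theorem, $|\Omega\setminus K|$ can be made arbitrarily small. Hence $u$ is a minimiser. ∎

## 6. Proof of Theorem B(2)

Call $X\in L^\infty(\Omega;\mathbb R^n)$ a *null field* if $\int_\Omega X\cdot\nabla v=0$ for all $v\in W^{1,1}(\Omega)$. Adding a null field to a row of $T$ does not change $\mathfrak F$.

**Lemma 3.** *Let $b_1(\Omega)\ne0$. There are a compact smooth cooriented hypersurface $\Sigma\subset\mathbb R^n$, with $\Sigma\cap\Omega\neq\emptyset$ and $\partial\Sigma\cap\overline\Omega=\emptyset$, a number $r>0$, and a null field $X$ such that*
$$
X\cdot\nabla\theta\ge1\quad\text{a.e. in }\{x\in\Omega:\operatorname{dist}(x,\Sigma)<r\}.
$$
*Here $\theta$ is the signed distance to $\Sigma$. If $\partial\Omega$ is smooth, then $X\in C^\infty(\overline\Omega)$.*

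*Proof. Step 1: a collar.* There are a smooth closed hypersurface $Y$ and smooth coordinates $(y,t)\in Y\times(-3,3)$ on a neighbourhood of $\partial\Omega$ in which $\Omega=\{t<\psi(y)\}$, with $\psi$ Lipschitz and $|\psi|<1$. If $\partial\Omega$ is smooth, we take $\psi=0$.

We recall the proof of this standard fact in the Lipschitz case. Let $D$ be the signed distance to $\partial\Omega$, negative inside. In each boundary chart, the derivative of $D$ in the graph direction is a.e. bounded below by a positive constant. A partition of unity gives a smooth field $\xi$ with $\xi\cdot\nabla D\ge1$ a.e. near $\partial\Omega$. For small $\epsilon$, the mollifications $D_\epsilon$ satisfy $\xi\cdot\nabla D_\epsilon\ge\frac12$ on a fixed neighbourhood of $\partial\Omega$. Take $Y=\{D_\epsilon=0\}$ and use the flow of $\xi$ as the coordinate $t$. Both $D_\epsilon$ and $D$ increase at rate at least $\frac12$ along the flow. So $\{D=0\}$ is a Lipschitz graph over $Y$ of height at most $2\epsilon$. Finally rescale $t$.

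Let $\Omega_0$ and $\Omega_2$ be the smooth domains obtained by replacing $\{t<\psi\}$ with $\{t<0\}$ and $\{t<2\}$. Define
$$
\Psi(y,t)=\big(y,\ t+\tfrac12(t+2)\psi(y)\big)\qquad(-2\le t\le0),
$$
and extend $\Psi$ by the identity. This is an orientation-preserving bi-Lipschitz map $\overline{\Omega}_0\to\overline\Omega$.

*Step 2: the hypersurface.* Since $b_1(\Omega_0)\ne0$, there is a smooth map $\pi:\overline\Omega_2\to S^1$ with nonzero degree on some loop in $\Omega_0$. Compose $\pi$ with a smooth map, homotopic to the identity, that collapses the outer part of each collar fibre. We may thus assume that $\pi$ is independent of $t$ for $t>-5/2$.

The preimage of a regular value is a compact cooriented hypersurface with boundary in $\partial\Omega_2$. One of its components, $\Sigma$, has nonzero intersection number with the loop. In $\{t\ge-2\}$ this component is a union of collar fibres. Hence $\Sigma_0=\Sigma\cap\overline\Omega_0$ is connected, and $\Psi(\Sigma_0)=\Sigma\cap\overline\Omega$. Because the intersection number is nonzero, $\overline\Omega_0\setminus\Sigma_0$ is connected.

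*Step 3: a field on $\Omega_0$.* Let $M$ be the double of $\overline\Omega_0$, with the smooth structure given by the collar, and let $\iota$ be its reflection. The double $\widehat\Sigma$ of $\Sigma_0$ is a smooth closed cooriented hypersurface in the closed oriented manifold $M$. Its complement is connected.

Extend a positive volume form of $\widehat\Sigma$ to a closed $(n-1)$-form $\beta$ on a tubular neighbourhood, by pulling it back under the projection. Let $\zeta$ be a cutoff supported in that neighbourhood and equal to $1$ near $\widehat\Sigma$. The $n$-form $\mathrm d(\zeta\beta)$ has compact support in the connected manifold $M\setminus\widehat\Sigma$, and its integral is zero by Stokes' theorem. So it equals $\mathrm d\beta'$ for some smooth $\beta'$ compactly supported in $M\setminus\widehat\Sigma$. Thus $\alpha_1=\zeta\beta-\beta'$ is closed on $M$ and positive on $\widehat\Sigma$.

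The reflection reverses the orientation of $\widehat\Sigma$ and fixes $\partial\Omega_0$ pointwise. Hence $\alpha=\alpha_1-\iota^*\alpha_1$ is closed, is positive on $\widehat\Sigma$, and pulls back to zero on $\partial\Omega_0$. On $\overline\Omega_0$, write $\alpha$ as the contraction of $dx_1\wedge\dots\wedge dx_n$ with a vector field $X_0$. Then $X_0$ is smooth, divergence-free and tangent to $\partial\Omega_0$, and its normal component on $\Sigma_0$ is positive.

*Step 4: transfer to $\Omega$.* Put $X=(D\Psi\,X_0/\det D\Psi)\circ\Psi^{-1}$. Then
$$
\int_\Omega X\cdot\nabla v=\int_{\Omega_0}X_0\cdot\nabla(v\circ\Psi)=0,
$$
so $X$ is a null field. Let $\vartheta$ be a real lift of $\pi$ near $\Sigma$. Since $\vartheta\circ\Psi=\vartheta$, near $\Sigma$ we have
$$
X\cdot\nabla\vartheta=\frac{X_0\cdot\nabla\vartheta}{\det D\Psi}\circ\Psi^{-1}\ge c>0\quad\text{a.e.}
$$
The field $X$ is bounded, and $\nabla\vartheta=|\nabla\vartheta|\nabla\theta$ on $\Sigma$. So $X\cdot\nabla\theta\ge c'>0$ in a smaller neighbourhood, and we rescale $X$. If $\partial\Omega$ is smooth, $\Psi$ is the identity and $X$ is smooth. ∎

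*Proof of Theorem B(2).* We identify vector fields with matrix fields whose other $N-1$ rows vanish. Decrease $r$ so that $\theta$ is smooth, with $|\nabla\theta|=1$, on the $r$-tube around $\Sigma$. Functions of $\theta$ with compact support in $(-r,r)$ are extended by zero to $\overline\Omega$. In normal coordinates one has $\int_\Omega|e(\theta)|\,dx\le C\|e\|_{L^1(-r,r)}$ for such functions $e$.

*The data.* For $0\le s<1$, let $h(s)$ be the unique minimiser of $t\mapsto f(t)-st$ on $[0,\infty)$. Then $h(s)>t$ if and only if $s>f'(t)$. The layer-cake formula gives
$$
\int_0^1h(1-\tau^2)\,d\tau=\int_0^\infty\sqrt{1-f'(t)}\,dt<\infty . \tag{6.1}
$$
Choose $\sigma_-\in C_c^\infty((r/2,r))$ with $0\le\sigma_-<1$ and $\max\sigma_->f'(0)$. Then $\int h(\sigma_-)>0$. Choose $\chi\in C_c^\infty((-1,1);[0,1])$ with $\chi(0)=1$, and for $0<\varrho<r/2$ put
$$
\sigma_+(\tau)=(1-\tau^2/\varrho^2)\,\chi(\tau/\varrho).
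$$
By (6.1), $\int h(\sigma_+)\le2\varrho\,\mathcal I(f)$. Fix $\varrho$ so small that the integrable function $e=h(\sigma_+)-h(\sigma_-)$ has $\int e=-A<0$. Define
$$
S=(\sigma_+-\sigma_-)(\theta)\,\nabla\theta,\qquad E=e(\theta)\,\nabla\theta,\qquad T=S-\epsilon X .
$$
Where $\sigma_+(\theta)\ge\frac12$, we have $|T|^2\le1-\epsilon+\epsilon^2\|X\|_\infty^2$. Elsewhere $|S|\le\max\{\frac12,\max\sigma_-\}<1$. So $\|T\|_\infty<1$ for small $\epsilon>0$. Moreover $\operatorname{div}T=\operatorname{div}S\in C^\infty(\overline\Omega)$, and $T$ is smooth if $\partial\Omega$ is.

*The infimum.* For a.e. $x$, the matrix $E(x)$ is the unique minimiser of $z\mapsto F(z)-S(x)\cdot z$. Hence
$$
\mathfrak F[v]=\int\big(F(\nabla v)-S\cdot\nabla v\big)\ge m_0:=\int\big(F(E)-S\cdot E\big),
$$
with equality only if $\nabla v=E$ a.e.

Let $\kappa_j$ be the mollifiers from Section 3. For large $j$, the function $e+A\kappa_j$ has compact support in $(-r,r)$ and integral zero. Composing its primitive with $\theta$ gives $v_j\in W^{1,1}$ with $\nabla v_j=E+A\kappa_j(\theta)\nabla\theta$. Since $F$ is $1$-Lipschitz and $\sigma_+(0)=1$,
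$$
\mathfrak F[v_j]\le m_0+A\int_\Omega\big(1-\sigma_+(\theta)\big)\kappa_j(\theta)\,dx\longrightarrow m_0 .
$$
Thus $\inf\mathfrak F=m_0$, and a minimiser would have gradient $E$. But $\int X\cdot\nabla v_j=0$ implies
$$
\int_\Omega X\cdot E=-A\int_\Omega\kappa_j(\theta)\,X\cdot\nabla\theta<0 .
$$
Since $X$ is a null field, $E$ is not a gradient. So there is no minimiser. ∎

## 7. Proof of Theorem C

For $m=1,2$ let
$$
F_m(z)=\big(z_1^{2m}+(1+z_2^2)^m\big)^{1/(2m)}-1 .
$$
Then $F_1$ is the area integrand. The function $F_m+1$ is the restriction to $\{z_3=1\}$ of a strictly convex norm on $\mathbb R^3$ that is smooth away from $0$. So $F_m$ is smooth and strictly convex, and by homogeneity it satisfies the upper bound in (E).

For $\zeta\ne0$ we have
$$
DF_m(z)\cdot\zeta<F_m(z+\zeta)-F_m(z)\le\|\zeta\|_{\ell^{2m}}\le|\zeta|.
$$
Thus $DF_m$ takes values in the open unit ball $\mathcal B_m$ of the norm dual to $\ell^{2m}$. Also $F_m(z)\ge\|z\|_{\ell^{2m}}-1$. Hence (S) holds for every continuous $T:\overline\Omega\to\mathcal B_m$.

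All three examples describe the graph $t=u(x)$ sideways, as $x_1=w(y,t)$, $x_2=y$, with $w_t>0$. Write $\Xi(y,t)=(w(y,t),y)$ and $Dw=(w_y,w_t)$. In these coordinates,
$$
dx=w_t\,dy\,dt,\qquad\partial_{x_1}=\frac{\partial_t}{w_t},\qquad\partial_{x_2}=\partial_y-\frac{w_y}{w_t}\partial_t,\qquad\nabla u=\frac{(1,-w_y)}{w_t}, \tag{7.1}
$$
and
$$
S:=DF_m(\nabla u)=\frac{\big(1,\,-w_y|Dw|^{2m-2}\big)}{(1+|Dw|^{2m})^{1-1/(2m)}} . \tag{7.2}
$$
For $m=1$, computing the mean curvature of the graph in both descriptions gives
$$
\operatorname{div}_xS=-\operatorname{div}_{(y,t)}\frac{Dw}{\sqrt{1+|Dw|^2}} . \tag{7.3}
$$

### Parts (1) and (2)

Let $\Omega=B(0,2)$ and $K=\{0\}\times[-1,1]$. Put $\tau=y^2+t^2-1$ and
$$
w(y,t)=t\,e^{-1/\tau}\qquad\text{on }O=\{\tau>0\}.
$$
Then $w_t\ge e^{-1/\tau}>0$, and $\Xi$ is a diffeomorphism from $O$ onto $\mathbb R^2\setminus K$. Its inverse maps bounded sets to bounded sets, and $\tau\to0$ as $x\to K$.

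The resulting function $u$ is smooth off $K$ and has one-sided limits $\pm\sqrt{1-x_2^2}$ on $K$. By (7.1), $\nabla u\in L^1_{\rm loc}(\mathbb R^2)$. Hence $u\in BV_{\rm loc}(\mathbb R^2)$ and
$$
Du=\nabla u\,dx+e_1\mu,\qquad\mu=2\sqrt{1-x_2^2}\;\mathcal H^1|_K .
$$

*Regularity of $S$.* Let $\mathcal O_j$ be the class of smooth functions on $O$ each of whose derivatives, including the function itself, is bounded on bounded sets by $C\tau^{-b}e^{-j/\tau}$ for some $C,b$. Then $\mathcal O_i\mathcal O_j\subset\mathcal O_{i+j}$, $w\in\mathcal O_1$ and $1/w_t\in\mathcal O_{-1}$. Viewing these functions as functions of $x$ and using (7.1), we see that:

- an $x$-derivative maps $\mathcal O_j$ into $\mathcal O_{j-1}$;
- functions in $\mathcal O_1$ extend continuously by zero to $K$;
- functions in $\mathcal O_0$ belong to $L^r(\Omega)$ for all $r<\infty$, because the Jacobian $w_t$ lies in $\mathcal O_1$.

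By (7.2), $S-e_1\in\mathcal O_{2m-1}$. So $S$ is continuous, with $S=e_1$ on $K$. For $m=2$, the first and second derivatives of $S$ also extend continuously across $K$, so $S\in W^{2,\infty}(\Omega)$. For $m=1$, (7.3) gives $\operatorname{div}S\in\mathcal O_1$. So both $S$ and $\operatorname{div}S$ lie in $W^{1,r}(\Omega)$ for all $r<\infty$.

*The data.* Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K$. The field $X=(\partial_2(x_2\chi),-\partial_1(x_2\chi))$ is a null field equal to $e_1$ near $K$. Put $T=S-\epsilon X$. Near $K$ we have $S_1>\frac12$, so subtracting $\epsilon e_1$ strictly decreases the dual norm of $S$. Away from $K$, the values of $S$ lie in a compact subset of $\mathcal B_m$. Hence $T(\overline\Omega)\subset\mathcal B_m$ for small $\epsilon>0$, and (S) holds.

*Non-existence.* By strict convexity,
$$
\mathfrak F[v]=\int_\Omega\big(F_m(\nabla v)-S\cdot\nabla v\big)\ge m_0:=\int_\Omega\big(F_m(\nabla u)-S\cdot\nabla u\big),
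$$
with equality only if $\nabla v=\nabla u$ a.e. Let a subscript $j$ denote mollification at scale $1/j$. Then
$$
\mathfrak F[u_j]\le m_0+C\|(\nabla u)_j-\nabla u\|_{L^1(\Omega)}+\int_\Omega(1-S_1)\,\mu_j\,dx\longrightarrow m_0 ,
$$
because $S_1$ is continuous and equals $1$ on $K$. So a minimiser would differ from $u$ by a constant on the connected set $\Omega\setminus K$. This is impossible for a $W^{1,1}$ function, since $u$ jumps. Taking $m=2$ proves (2).

For (1), take $m=1$. It remains to improve the regularity of $T$ without changing $\mathfrak F$. Put $Y=\chi T$, and for large $j$ solve
$$
\Delta p^j=\operatorname{div}(Y-Y_j)\ \text{ in }\Omega,\qquad\partial_\nu p^j=0\ \text{ on }\partial\Omega .
$$
The right side has mean zero, lies in every $W^{1,r}$, and tends to $0$ in $L^3$. Elliptic regularity on the disc gives $p^j\in W^{3,r}$ for all $r<\infty$, and $\|\nabla p^j\|_\infty\to0$. The field
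$$
T^j=(1-\chi)T+Y_j+\nabla p^j
$$
lies in every $W^{2,r}(\Omega)$, differs from $T$ by a null field, and tends to $T$ uniformly. For large $j$ it has the properties claimed in (1).

### Part (3)

Choose an integer $j\ge1$ with $1+1/j\le p$. Let $\Omega=B((0,1),1)$ and $m=1$, and put
$$
w(y,t)=t\,r^{2j},\qquad r^2=y^2+t^2 .
$$
Then $r^{2j}\le w_t\le(2j+1)r^{2j}$ and $|w_y|\le2j\,r^{2j}$. The map $\Xi$ is a homeomorphism of $\mathbb R^2$, and a diffeomorphism away from the origin, which lies on $\partial\Omega$. By (7.1), $u\in W^{1,1}(\Omega)$. The field $S$ is continuous on $\overline\Omega$, with $S(0)=e_1$ and $|S|<1$ elsewhere.

The rotation field $X=(1-x_2,x_1)$ is a null field with $X(0)=e_1$. So $T=S-\epsilon X$ satisfies $\|T\|_\infty<1$ for small $\epsilon>0$. The function $u$ minimises $\mathfrak F$, and it is the only minimiser up to constants.

By (7.3), the $(y,t)$-gradient of $\operatorname{div}T=\operatorname{div}S$ is $O(r^{2j-2})$. By (7.1), $|\nabla_x\operatorname{div}T|\le Cr^{-2}$. Since $d(x)\le x_2\le r$, we have $\Lambda<\infty$.

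Finally, $\Xi^{-1}(\Omega)$ contains the sector $\{|t|<y<c\}$ for some $c>0$. Hence
$$
\int_\Omega|\nabla u|^{1+1/j}\,dx\ge\int_{\Xi^{-1}(\Omega)}w_t^{-1/j}\,dy\,dt\ge c'\int_{\{|t|<y<c\}}\frac{dy\,dt}{r^2}=\infty .
$$
So $u\notin W^{1,p}(\Omega)$. ∎
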